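\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Range of Exact Rigidity for Nonnegative\\Cyclotomic Multiples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Tan and Zhang showed that a nonnegative multiple of $\Phi_N$ has diameter at
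least $(p-1)N/p$, where $p$ is the least prime factor of $N$, and that only the
regular $p$-gon attains this value. We determine, up to constants depending on
$p$, how far above the minimum every such multiple is still a nonnegative
combination of regular $p$-gons. If $N$ has $\omega\ge2$ distinct prime factors
and there are $s$ primes below $p$, this holds up to an excess of
$c_pN(\log\omega)^{s-1}/\omega$. That order of magnitude is best possible for
every $p$. When $N$ is the product of the first $\omega$ primes, the critical
excess is asymptotic to $2N/\log N$. The proof combines a sampling inequality on
the integers coprime to $N$ with test polynomials that have prescribed signs and
are very flat at the vertices of the polygon.
\end{abstract}

\noindent\textit{2020 Mathematics Subject Classification.}
Primary 11C08; Secondary 11B75, 42A05, 42A55.

\smallskip
\noindent\textit{Key words and phrases.}
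Cyclotomic polynomials, vanishing sums of roots of unity, rigidity, sampling,
smooth numbers.

\section{Introduction and main result}

By a \emph{nonnegative multiple} of the cyclotomic polynomial $\Phi_N$ we mean a
nonzero multiple $F$ whose coefficients are nonnegative real numbers. Its
diameter $D(F)$ is the difference between its largest and smallest exponents.
The basic examples are the regular polygons
\[
 G_{N,q}(X)=1+X^{N/q}+\cdots+X^{(q-1)N/q}\qquad(q\mid N,\ q\text{ prime}).
\]
Let $p$ be the least prime factor of $N$. Steinberger \cite{St} asked whether
$G_{N,p}$ is the shortest nonnegative multiple, and confirmed this in several
cases. Tan and Zhang \cite[Theorem~1.1]{TZ} settled the question: if
$D(F)\le(p-1)N/p$, then $F$ is a monomial times $G_{N,p}$.

We extend this classification beyond the minimal diameter, to a range of optimal
order. Throughout, $s$ is the number of primes smaller than $p$.

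\begin{theorem}\label{thm:main}
For every prime $p$ there are constants $c_p,C_p>0$ such that the following hold
for all integers $\omega\ge2$.
\begin{enumerate}
\item[(i)] Let $N$ have least prime factor $p$ and at most $\omega$ distinct
prime factors. If $F$ is a nonnegative multiple of $\Phi_N$ and
\begin{equation}\label{eq:main}
 D(F)\le\frac{p-1}{p}N+c_p\frac{(\log\omega)^{s-1}}{\omega}N,
\end{equation}
then $F=G_{N,p}Q$, where $Q$ has nonnegative coefficients.
\item[(ii)] Let $N$ be the product of $\omega$ consecutive primes beginning with
$p$. Then $\Phi_N$ has a nonnegative multiple with integer coefficients that is
not divisible by $G_{N,p}$ and satisfies \eqref{eq:main} with $C_p$ in place of
$c_p$.
\end{enumerate}
\end{theorem}

Since $D(G_{N,p}Q)=(p-1)N/p+D(Q)$, part (i) contains both the bound of Tan and
Zhang and its equality case. Above the minimum, they proved that the
coefficients concentrate in mean square near a regular $p$-gon
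\cite[Corollary~5.2]{TZ}. In the range \eqref{eq:main} we obtain an exact
factorization.

The theorem can be read as a statement about a second minimum. If $N$ is not a
prime power, define $\Delta(N)$ by
\[
 \frac{p-1}{p}N+\Delta(N)=
 \min\{D(F):F\text{ a nonnegative multiple of }\Phi_N,\ G_{N,p}\nmid F\}.
\]
With $q$ the second prime factor of $N$, the result of \cite{TZ} and the example
$G_{N,q}$ give
\begin{equation}\label{eq:trivial}
 1\le\Delta(N)\le N/p-N/q.
\end{equation}
A related question for zero--one polynomials was studied by Reddy \cite{Re} when
$N$ is even and has at most three prime factors. By Theorem~\ref{thm:main}, the
infimum of $\Delta(N)/N$ for given $p$ and $\omega$ has order
$1/(\omega\log\omega)$ for $p=2$, order $1/\omega$ for $p=3$, order
$(\log\omega)/\omega$ for $p=5$, and so on. For $p=2$ we also find the constant
in the example of part (ii).

\begin{theorem}\label{thm:primorial}
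If $N$ is the product of the first $\omega$ primes, then
$\Delta(N)\sim2N/\log N$ as $\omega\to\infty$.
\end{theorem}

For most $N$ the range of rigidity is a positive proportion of $N$.

\begin{corollary}\label{cor:typical}
For every $\varepsilon>0$ there is $c>0$ such that the integers $N$ with
$\Delta(N)<cN$ have upper density less than $\varepsilon$.
\end{corollary}

We do not determine how $c_p$ and $C_p$ depend on $p$. Some dependence of $c_p$
on $p$ is forced by \eqref{eq:trivial}.

As in \cite{TZ}, we view the coefficients of $F$ as a positive measure on the
circle. The argument there uses the Fourier moments of orders $1,\ldots,p-1$,
whereas ours uses all moments of order coprime to $N$. The large orders give a
sampling inequality in the spirit of Beurling \cite{Be}. It bounds the failure
of $p$-fold symmetry by the mass lying far from the polygon. The orders composed
of primes below $p$ give a test polynomial which shows that this mass is zero.
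There are about $(\log y)^s$ such orders up to $y$, and this accounts for the
power of the logarithm in \eqref{eq:main}.

Section~\ref{sec:sampling} contains the sampling inequality and a criterion for
rigidity. The test polynomials are constructed in Section~\ref{sec:flat}, and
Section~\ref{sec:rigidity} deduces Theorem~\ref{thm:main}(i) and
Corollary~\ref{cor:typical}. Section~\ref{sec:sharp} proves part (ii), and
Section~\ref{sec:primorial} proves Theorem~\ref{thm:primorial}.

\section{Measures whose coprime moments vanish}\label{sec:sampling}

Unless stated otherwise, the positive constants $c,C,C_0,\ldots$ depend only on
$p$. We put $\widehat\sigma(z)=\int e^{izx}\,d\sigma(x)$, and similarly for
functions. Let $\omega$ be sufficiently large in terms of $p$, and set
\[
 y=\omega\log\omega,\quad n=14(\log y)^s,\quad t_0=\frac ny,\quad
 Z=y^{6/5},\quad w(\xi)=\exp\bigl(|\xi/Z|^{3/4}\bigr).
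\]
We assume that $N$ has least prime factor $p$ and that
\begin{equation}\label{eq:hyp}
 \#\{\ell\le u:\ell\text{ prime},\ \ell\mid N\}\le\omega+\sqrt u
 \qquad(u\ge1).
\end{equation}
This is weaker than having at most $\omega$ prime factors. For $p\nmid b$, let
$\Lambda_b$ be the set of integers congruent to $b$ modulo $p$ and coprime to
$N$.

We use the prime number theorem for progressions in short intervals
\cite[Theorem~1.1 and Section~1.2]{ThZ} in the following weak form. If $x$ is
large, $p\nmid b$ and $x^{2/3}\le L\le x$, then
\begin{equation}\label{eq:primes}
 \#\{\ell\in(x,x+L]:\ell\text{ prime},\ \ell\equiv b\bmod p\}\ge cL/\log x .
\end{equation}

Fix a smooth even function $\chi$ with
$1_{[-1,1]}\le\chi\le1_{[-2,2]}$ and
\begin{equation}\label{eq:chi}
 |\widehat\chi(z)|+|\widehat\chi'(z)|\le C\exp\bigl(2|\Im z|-2|z|^{3/4}\bigr)
 \qquad(z\in\mathbb C).
\end{equation}
For instance, convolve $1_{[-3/2,3/2]}$ with the uniform distributions on
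$[-cj^{-5/4},cj^{-5/4}]$, $j\ge1$, where $c\sum j^{-5/4}=1/2$. Write
$\chi_t(x)=\chi(x/t)$ and $\|\psi\|=\int_\R|\widehat\psi|\,w$.

\begin{lemma}[Sampling]\label{lem:sampling}
If $\sigma$ is a complex measure on $[-t_0,t_0]$ and $p\nmid b$, then
\[
 |\widehat\sigma(\xi)|\le e^{C_0n}w(\xi)\sup_{\Lambda_b}|\widehat\sigma|
 \qquad(\xi\in\R).
\]
Consequently
$|\int\psi\,d\sigma|\le e^{C_0n}\|\psi\|\sup_{\Lambda_b}|\widehat\sigma|$ for
smooth compactly supported $\psi$ with $\|\psi\|<\infty$.
\end{lemma}

\begin{proof}
Put $h=\widehat\sigma$ and $M=\sup_\R|h|/w<\infty$. We have
$h(z)=\frac1{2\pi}\int h(\eta)\widehat{\chi_{t_0}}(z-\eta)\,d\eta$. Since
$1/Z\le t_0$ and $|\cdot|^{3/4}$ is subadditive, \eqref{eq:chi} gives
\begin{equation}\label{eq:complex}
 |h(z)|\le CMw(\xi)e^{3t_0|z-\xi|}\qquad(\xi\in\R,\ z\in\mathbb C).
\end{equation}
As $-\Lambda_b=\Lambda_{-b}$, it is enough to treat $\xi\ge0$ in what follows.
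Let $L\ge y$ and $r=\lceil C_1t_0L\rceil$. Suppose that
$\lambda_1,\ldots,\lambda_r$ are distinct points of $\Lambda_b\cap[\xi,\xi+L]$,
with Lagrange basis polynomials $l_1,\ldots,l_r$. Hermite's remainder formula on
the circle $|z-\xi|=4L$ yields
\[
 \Bigl|h(\xi)-\sum_il_i(\xi)h(\lambda_i)\Bigr|
 \le3^{-r}CMw(\xi)e^{12t_0L}\le\tfrac12Mw(\xi)
\]
if $C_1$ is large. It therefore suffices to choose $L$ and the nodes so that
$\sum_i|l_i(\xi)|\le e^{Cn}w(\xi)$. If the nodes are at least $g$ apart, then
\begin{equation}\label{eq:lebesgue}
 \sum_i|l_i(\xi)|\le\sum_{i=1}^r\frac{(L/g)^{r-1}}{(i-1)!\,(r-i)!}
 =\frac{(2L/g)^{r-1}}{(r-1)!}.
\end{equation}

First let $\xi\le y^{13/10}$, and take $L=C_2y$. Divide $(\xi+L/2,\xi+L]$ into
$4r$ intervals of length $g=L/(8r)\asymp y/n$. By \eqref{eq:primes}, each
contains at least $cg/\log y$ primes congruent to $b$. By \eqref{eq:hyp}, at
most $2\omega$ of all these primes divide $N$. Hence at most $Cy/g=8Cr/C_2$
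intervals miss $\Lambda_b$, and this is at most $2r$ if $C_2$ is large. Taking a
point from every second one of the remaining intervals gives $r$ nodes at least
$g$ apart. Then \eqref{eq:lebesgue} is at most $e^{16r}\le e^{Cn}$.

Now let $\xi>y^{13/10}$, and take $L=\xi^{2/3}+y\log\xi$. Any $r$ nodes will do.
Indeed, with $g=1$ the logarithm of \eqref{eq:lebesgue} is at most
\[
 r\log(2L)\le Cn(\xi^{2/3}/y+\log\xi)\log\xi\le(\xi/Z)^{3/4},
\]
because $\xi^{2/3}/y\le(\xi/Z)^{2/3}$ and $\xi/Z\ge\xi^{1/13}$. It remains to
show that $r$ nodes exist. If $\log\xi\le y^{9/10}$, then \eqref{eq:hyp} and
\eqref{eq:primes} supply $cL/\log\xi\ge r$ primes in $\Lambda_b\cap[\xi,\xi+L]$.

If $\log\xi>y^{9/10}$, we sieve. Put $y_1=y^{2/3}$, let $N_1$ be the product of
the prime factors of $N$ in $(p,y_1]$, and let
$\varrho=\varphi(N_1)/(pN_1)\ge c/\log y$. The interval contains
$\varrho L+O(2^{y_1})$ integers congruent to $b$ and coprime to $N_1$. Of these,
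$\varrho L/\ell+O(2^{y_1})$ are divisible by a given prime $\ell>y_1$, and only
$\ell\le2\xi$ matter. Mertens' theorem and \eqref{eq:hyp} give
\[
 \sum_{\ell\mid N,\ \ell>y_1}\frac1\ell
 \le\sum_{y_1<\ell\le y}\frac1\ell+\int_y^\infty\frac{\omega+\sqrt u}{u^2}\,du
 =\log\frac32+o(1)<\frac12 .
\]
So at least $\varrho L/2-O(2^{y_1}(\omega+\sqrt\xi))\ge r$ points of $\Lambda_b$
remain. The last assertion of the lemma follows by Fourier inversion.
\end{proof}

On $\T=\R/2\pi\Z$, put $\theta_j=2\pi j/p$ and $\A=[0,\theta_{p-1}]$. Let
$d=d(\theta)$ be the distance from $\theta$ to the nearest $\theta_j$. For a
trigonometric polynomial $T$, let $T_b$ be the sum of its terms with frequency
congruent to $b$ modulo $p$. Then
\begin{equation}\label{eq:components}
 T(\theta_j+x)=\sum_be^{ib\theta_j}T_b(x),\qquad
 T_b(x)=\frac1p\sum_je^{-ib\theta_j}T(\theta_j+x).
\end{equation}

\begin{proposition}[Rigidity criterion]\label{prop:criterion}
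Let $0<t\le t_0/2$. Suppose that a real trigonometric polynomial $T$, with all
frequencies coprime to $N$, satisfies
\begin{gather}
 T\ge0\text{ on }\A\cap\{d\ge t\},\qquad
 T\ge1\text{ on }\A\cap\{d\ge t_0\},\label{eq:signs}\\
 \sum_{b=1}^{p-1}\|T_b\chi_t\|<e^{-C_0n}.\label{eq:small}
\end{gather}
Let $\mu$ be a finite positive measure on the arc $[-t,\theta_{p-1}+t]$ such
that $\widehat\mu(k)=0$ whenever $\gcd(k,N)=1$. Then $\mu$ is invariant under
rotation by $2\pi/p$.
\end{proposition}

\begin{proof}
Let $\mathfrak m=\mu\{d>t_0\}$. Let $\mu_j$ be the restriction of $\mu$ to
$\theta_j+[-t_0,t_0]$, translated to $[-t_0,t_0]$, and put
$\sigma_b=\sum_je^{ib\theta_j}\mu_j$ for $1\le b<p$. The vanishing moments give
$|\widehat{\sigma_b}|\le\mathfrak m$ on $\Lambda_b$. Split $T$ as
$T(1-\chi_t(d))+T\chi_t(d)$. By \eqref{eq:signs} and Lemma~\ref{lem:sampling},
\[
 0=\int T\,d\mu\ge\mathfrak m+\sum_b\int T_b\chi_t\,d\sigma_b
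 \ge\mathfrak m\Bigl(1-e^{C_0n}\sum_b\|T_b\chi_t\|\Bigr).
\]
Thus $\mathfrak m=0$. Lemma~\ref{lem:sampling} now shows that every $\sigma_b$
is zero, so all the $\mu_j$ are equal.
\end{proof}

\section{Flat test polynomials}\label{sec:flat}

Let $\Sigma$ be the set of nonzero integers all of whose prime factors are
smaller than $p$. These integers are coprime to $N$.

\begin{proposition}\label{prop:flat}
Let $p$ be odd and $B\ge1$. There is $\alpha=\alpha(p,B)\in(0,1/2)$ such that,
for all large $y$ and $t=\alpha t_0$, some real trigonometric polynomial $T$
with frequencies in $\Sigma\cap[-Z,Z]$ satisfies \eqref{eq:signs} and
\begin{equation}\label{eq:flat}
 |T|\le e^{-Bn}\text{ on }\{d\le2t\},\qquad
 |T|\le\exp\bigl((\log y)^{s+2}\bigr)\text{ on }\T.
\end{equation}
\end{proposition}

The link between the sparseness of a spectrum and the flatness of a zero goes
back to Mandelbrojt \cite{Ma}. The difficulty here is to keep control of the
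sign. For $p=3$ we use an explicit series. For $p\ge5$, consecutive positive
elements of $\Sigma$ have ratio tending to $1$, and we use interpolation.

\subsection{The prime three}

Define real numbers $a_j$ and a function $U$ by
\[
 \sum_{j\ge0}a_jz^j=\prod_{i\ge0}\Bigl(1-\frac z{(-2)^i}\Bigr),\qquad
 U(x)=\sum_{j\ge0}a_je^{i(-2)^jx}.
\]
Then $a_0=1$ and $((-2)^j-1)a_j=2a_{j-1}$. Hence
\[
 U(0)=0,\quad U(-x)=\overline{U(x)},\quad U(x+\theta_1)=e^{i\theta_1}U(x),\quad
 U'(x)=iU(x)+2i\,\overline{U(2x)}.
\]
Write $e^{-i\pi/4}U=f+ig$ with $f,g$ real. Put $Iu(x)=\int_0^xu$ and
$\mathcal Du(x)=\int_0^{2x}u$, so that $\mathcal DI=2I\mathcal D$. The
differential equation becomes
\begin{equation}\label{eq:fg}
 \mathcal Df=f+Ig,\qquad \mathcal Dg=If-g.
\end{equation}

\begin{lemma}\label{lem:cone}
On $[0,\pi/3]$ we have $f\ge0$ and $-f/4\le g\le f/2$. On $[\pi/8,\pi/3]$ we
have $f\ge0.4$.
\end{lemma}

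\begin{proof}
Put $A_-=f/4-g$ and $A_+=f/4+g-\frac23If$. The series, whose coefficients begin
$1,-\frac23,-\frac49,\frac8{81},\frac{16}{1215}$, gives the following values to
within $0.001$.
\[
\begin{array}{c|cccccc}
24x/\pi&3&4&5&6&7&8\\ \hline
f&0.549&1.052&1.523&1.864&1.976&1.932\\
g&0.031&0.063&0.040&0.079&0.265&0.518\\
If&0.052&0.157&0.326&0.550&&
\end{array}
\]
Since $\sum2^j|a_j|<6$ and $\sum4^j|a_j|<22$, the functions $f$, $f/4+g$,
$f/2-g$ and $A_\pm$ have second derivatives bounded by $33$. Linear
interpolation between the nodes therefore has error at most
$33(\pi/24)^2/8<0.08$. This proves the assertions on $[\pi/8,\pi/3]$. It also
shows that $A_\pm>0$ on $[\pi/8,\pi/4]$, as both exceed $0.1$ at the first four
nodes.

Now let $0\le x\le\pi/8<0.4$. From \eqref{eq:fg},
\[
 A_+=\mathcal DA_-+\tfrac13If-\tfrac14Ig,\qquad
 A_-=\mathcal DA_++\tfrac13If-\tfrac14Ig+\tfrac43I^2g.
\]
Let $\varepsilon,\varepsilon'\ge0$ be minimal such that
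$A_\pm\ge-\varepsilon x$ and $f\ge-\varepsilon'x$ on $[0,\pi/8]$. The identity
$f=2(A_++A_-)+\frac43If$ gives
$\varepsilon'\le4\varepsilon+\frac4{15}\varepsilon'$, so
$f_1=f+6\varepsilon x\ge0$. The definitions of $A_\pm$ then give
$|g|\le f_1/4+0.3\varepsilon x$. Since $A_\pm>0$ on $[\pi/8,\pi/4]$, we also
have $\mathcal DA_\pm\ge-0.4\varepsilon x$. Using $I^2|g|\le0.4\,I|g|$, we find
\[
 A_\pm\ge-0.4\varepsilon x+\tfrac13If-0.8\,I|g|
 \ge-0.4\varepsilon x-1.12\varepsilon x^2\ge-0.85\varepsilon x .
\]
Thus $\varepsilon=0$, and so $|g|\le f/4$ on $[0,\pi/8]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat} for $p=3$]
Let $T^*(\theta)=\Re U(\theta-\theta_1)$. For $0\le x\le\pi/3$,
\[
 T^*(\theta_1\pm x)=\frac{f-g}{\sqrt2},\qquad
 T^*(x)=T^*(\theta_2-x)=f\cos\frac{5\pi}{12}+g\sin\frac{5\pi}{12}.
\]
As $\cot(5\pi/12)=2-\sqrt3>1/4$, Lemma~\ref{lem:cone} gives $T^*\ge cf(d)$ on
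$\A$ and $|T^*|\le Cf(d)$ on $\T$.

The function $h=If$ is nondecreasing on $[0,\pi/3]$. By \eqref{eq:fg} and
Lemma~\ref{lem:cone}, $\frac12h(2x)\le f(x)\le\frac32h(2x)$ for
$0\le x\le\pi/6$. Integrating over $[0.95x,x]$ and over $[0,x]$ gives
\[
 \tfrac1{40}x\,h(1.9x)\le h(x)\le\tfrac32x\,h(2x).
\]
Iterating the first inequality shows that $h(x)\ge\exp(-0.8\log^2x)$ for small
$x$. Since $|a_j|=2^{-j^2/2+O(j)}$, deleting the terms with $2^j>Z$ changes
$T^*$ by at most $\exp(-\log^2y)=o(h(2t))$. Let $T$ be this truncation divided
by $c\,h(2t_0)$, with $c$ small. Then \eqref{eq:signs} and the second bound in
\eqref{eq:flat} hold. If $\alpha=2^{-i}$, then on $\{d\le2t\}$
\[
 |T|\le Ch(4t)/h(2t_0)\le C(2t_0)^{i-1}.
\]
This is at most $y^{-14B}=e^{-Bn}$ when $i$ is large in terms of $B$.
\end{proof}

\subsection{Primes greater than three}

Now $s\ge2$. Write $\Sigma_b=\Sigma\cap(b+p\Z)$ for $p\nmid b$.

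\begin{lemma}\label{lem:smooth}
For each $\eta>0$ and all large $u$, the interval $(u,(1+\eta)u]$ contains at
least $c(p,\eta)(\log u)^{s-1}$ elements of $\Sigma_b$.
\end{lemma}

\begin{proof}
Take $1\le b<p$ and consider the numbers $b\prod_{\ell<p}\ell^{(p-1)e_\ell}$,
which lie in $\Sigma_b$. Choose the $s-2$ exponents $e_\ell$ with $\ell\ge5$
freely in $[0,c\log u]$. Since $\log3/\log2$ is irrational, there is
$L=L(p,\eta)$ such that among any $L$ consecutive values of $e_3$, at least one
admits an integer $e_2$ that puts the product in $(u,(1+\eta)u]$. If
$0\le e_3\le c\log u$ and $c$ is small, then $e_2\ge0$.
\end{proof}

Let $K$ be large and let $J\ge1$ be an integer. All estimates and limits below
are uniform in $J$. Put $\gamma_j=\exp(Kj^{1/s})$ for $1\le j\le J$, and for
$u\ge1$ define
\[
 a(u)=\#\{j:\gamma_j\le u\},\qquad m(u)=(1+a(u))^{1-1/s},\qquad
 P(u)=\prod_j\max(1,u/\gamma_j).
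\]
We need two elementary estimates:
\begin{align}
 \sum_j\min(u/\gamma_j,\gamma_j/u)&\le Cm(u),\label{eq:F1}\\
 P(u)/P(v)&\ge(u/v)^{a(u)/(s+1)-1}\qquad(1\le v\le u).\label{eq:F2}
\end{align}
For \eqref{eq:F1} we may assume $u\le\gamma_J$. Then at most $C(1+i)^{s-1}m(u)$
indices satisfy $i\le|\log(\gamma_j/u)|<i+1$, and we sum over $i\ge0$. For
\eqref{eq:F2}, write $a(x)=\lfloor L(x)^s\rfloor$ with
$L(x)=\min(K^{-1}\log x,J^{1/s})$. By concavity in $\log x$, we have
$L(x)\ge L(u)\log(x/v)/\log(u/v)$ on $[v,u]$. Now integrate in
$\log(P(u)/P(v))=\int_v^ua(x)\,dx/x$. It follows from \eqref{eq:F1} that
$m(u)\asymp m(u')$ when $u\asymp u'$.

Our model for $T$ near a vertex is the probability density $W$ on $[0,\infty)$
with Laplace transform
\[
 \widetilde W(z)=(1+z)^{-3/2}\prod_j(1+z/\gamma_j)^{-1}.
\]
We put $W=0$ on the negative axis. Thus $W$ is the convolution of
$x^{1/2}e^{-x}/\Gamma(3/2)$ with the densities $\gamma_je^{-\gamma_jx}$. The
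convolution formula shows that $W\le1$, that $e^xW(x)$ is nondecreasing, and
that
\begin{equation}\label{eq:Wpower}
 W(x)\asymp\frac{x^{J+1/2}}{\Gamma(J+3/2)}\prod_j\gamma_j
 \qquad(0<x\le1/\gamma_J),
\end{equation}
with absolute implied constants.

\begin{lemma}\label{lem:saddle}
For $0<x\le\pi/p$ there is $v=v(x)\ge3/(4x)>1$ such that
\[
 W(x)\ge e^{-C_3m(v)}\frac{e^{vx}}{v^{1/2}P(v)}.
\]
\end{lemma}

\begin{proof}
The density $W_v(u)=e^{-vu}W(u)/\widetilde W(v)$ has mean
$\frac3{2(1+v)}+\sum_j\frac1{\gamma_j+v}$. Since $x<3/4$, this mean equals $x$
for some $v>1$, and then $v\ge3/(4x)$. The density $W_v$ is log-concave, being a
convolution of log-concave densities. Among densities on $[0,\infty)$ with mean
$x$, the exponential has the largest entropy. Jensen's inequality therefore
gives
\[
 \log W_v(x)\ge\int W_v\log W_v\ge-\log(ex).
\]
So $W(x)\ge e^{vx}\widetilde W(v)/(ex)$. By \eqref{eq:F1}, we have
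$\widetilde W(v)\ge e^{-Cm(v)}v^{-3/2}/P(v)$ and
$vx\le a(v)+Cm(v)\le e^{Cm(v)}$.
\end{proof}

The next lemma replaces an arbitrary real frequency by frequencies in
$\Sigma_b$, with an error as flat as $W$.

\begin{lemma}\label{lem:interp}
Let $\xi\in\R$, $k=\max(p,|\xi|)$ and $p\nmid b$. There is a function
$E_{b,\xi}$ such that $e^{i\xi x}-E_{b,\xi}(x)$ is a trigonometric polynomial
with frequencies in $\Sigma_b$ of modulus at most $C\max(k,\gamma_J)$, and
\begin{equation}\label{eq:E}
 |E_{b,\xi}(x)|\le\beta\,k^{1/2}P(k)\min(k/v,v/k)^{1/4}\,W(|x|)
\end{equation}
for $0<|x|\le\pi/p$, where $v=v(|x|)$. The factor $\beta$ is independent of $x$,
is at most $C$, and tends to $0$ as $\min(k,K)\to\infty$. Moreover, for
$1\le b<p$,
\begin{equation}\label{eq:Elimit}
 E_{b,b}(x)-E_{b,b-p}(x)\longrightarrow e^{ibx}-e^{i(b-p)x}\qquad(K\to\infty)
\end{equation}
uniformly for $|x|\le\pi/p$.
\end{lemma}

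\begin{proof}
We treat $\xi\ge-p$, and put $E_{b,\xi}=\overline{E_{-b,-\xi}}$ for $\xi<-p$.

\emph{The nodes.} Let $a_0$ be a large integer depending on $p$, chosen below.
Put $r=1$ if $a(k)\le a_0$, and $r=\lceil m(k)\rceil$ otherwise. Let
$\kappa_1<\cdots<\kappa_r$ be the first $r$ elements of $\Sigma_b$ exceeding
$k$, and put $\varepsilon=(\kappa_r-\xi)/k$. Since
$r\le2+(K^{-1}\log k)^{s-1}$, Lemma~\ref{lem:smooth} shows that
$\varepsilon\le C$, independently of $a_0$, and that $\varepsilon\to0$ as
$\min(k,K)\to\infty$.

Next choose distinct \emph{negative} $\lambda_1,\ldots,\lambda_J\in\Sigma_b$
with
\[
 |\lambda_j|\in[2\gamma_j,4\gamma_j]\ \text{ if }\gamma_j\le k,\qquad
 |\lambda_j|\in[\gamma_j/4,\gamma_j/2]\ \text{ if }\gamma_j>k.
\]
For large $K$ this can be done greedily. The $j$th interval offers at least
$cK^{s-1}j^{1-1/s}$ choices, and by \eqref{eq:F1} it meets at most $Cj^{1-1/s}$
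of the other intervals. All the nodes are then piecewise constant in $\xi$. Put
\[
 H(z)=\frac1{z-\xi}\prod_{i=1}^r\frac{\xi-\kappa_i}{z-\kappa_i},\qquad
 R(z)=\prod_{j=1}^J\frac{\xi-\lambda_j}{z-\lambda_j},
\]
and let $E_{b,\xi}(x)$ be the sum of the residues of $H(z)R(z)e^{izx}$. It has
the required form. Integrating along $\Im z=\pm v$, for any $v\ge1$, gives
\begin{equation}\label{eq:contour}
 |E_{b,\xi}(x)|\le e^{v|x|}\int_{\Im z=v}|HR|\,|dz|.
\end{equation}
From now on $\Im z=v$ and $u=|z|$.

\emph{The factor $R$.} Let $\Pi(z)$ be the product of $u/|z-\lambda_j|$ over
those $j$ with $u/2\le|\lambda_j|\le2u$. By \eqref{eq:F1},
\[
 |R(z)|\le e^{Cm(k)+Cm(u)}\,\Pi(z)
 \prod_j\frac{\max(k,|\lambda_j|)}{\max(u,|\lambda_j|)}.
\]
Compare the last product, factor by factor, with
$\prod_j\max(k,\gamma_j)/\max(u,\gamma_j)=P(k)/P(u)$. There are $O(m(k)+m(u))$
indices for which $\gamma_j$ is within a factor $4$ of $k$ or $u$, and for these
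the ratio of the two factors is at most $4$. For any other index, the ratio is
at most $1/2$ if $\gamma_j$ lies between $k$ and $u$, and equals $1$ otherwise.
We thus gain a factor $2^{-|a(u)-a(k)|}$, at the cost of increasing $C$. Since
$m(v)\le m(u)\le m(k)+|a(u)-a(k)|^{1-1/s}$, it follows that
\begin{equation}\label{eq:R}
 |R(z)|\le e^{Cm(k)-C_3m(v)}\,\Pi(z)\frac{P(k)}{P(u)}.
\end{equation}
Here $\Pi(z)\le(u/v)^{Cm(u)}$ always, and $\Pi(z)\le1$ if $\Re z>0$.

\emph{The factor $H$.} Call $z$ exceptional if $\Re z>0$ and
$k/2\le u\le2\kappa_r$. Any other $z$ has distance at least $c\max(u,k)$ from
$\xi$ and from each $\kappa_i$, so
\begin{equation}\label{eq:H}
 |H(z)|\le(C\varepsilon)^r\,k/\max(u,k)^2 .
\end{equation}
For exceptional $z$ the same bound holds with an extra factor
$(u/v)^{r+1}\le(u/v)^{Cm(u)}$.

\emph{Integration.} For $\rho=v,2v,4v,\ldots$, let $\Gamma_\rho$ be the part of
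the line on which $\rho\le u<2\rho$. Its length is at most $4\rho$. We claim
that
\begin{equation}\label{eq:dyadic}
 \int_{\Gamma_\rho}\frac{P(v)}{P(u)}\,\Pi\,|H|\,|dz|
 \le(C\varepsilon^{1/4})^r\frac{k\rho}{\max(\rho,k)^2}
 \Bigl(\frac\rho v\Bigr)^{1/4}.
\end{equation}
We have $m(u)=o(a(u))$ as $a(u)\to\infty$. So we may fix $a_0$ such that, by
\eqref{eq:F2}, the factor $P(v)/P(u)$ absorbs both powers $(u/v)^{Cm(u)}$
whenever $a(u)\ge a_0$. This proves \eqref{eq:dyadic} if $a(\rho)\ge a_0$.

Suppose that $a(\rho)<a_0$. For large $K$, the ratios $\gamma_{j+1}/\gamma_j$
with $j\le a_0$ exceed $200$. Hence at most one $|\lambda_j|$ lies in
$[\rho/2,4\rho]$, and $\int_{\Gamma_\rho}\Pi\,|dz|\le C\rho\log(2\rho/v)$.
Together with \eqref{eq:H}, this deals with the nonexceptional points. If
$\Gamma_\rho$ has exceptional points, then $c\rho\le k\le4\rho$, so $r=1$. At
these points $\Pi\le1$. Using
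$\varepsilon k\le|z-\xi|+|z-\kappa_1|$, we get
\[
 |H(z)|=\frac{\varepsilon k}{|z-\xi||z-\kappa_1|}
 \le C(\varepsilon k)^{1/4}\bigl(|z-\xi|^{-5/4}+|z-\kappa_1|^{-5/4}\bigr).
\]
The integral of this is at most $C(\varepsilon k/v)^{1/4}$, which completes the
proof of \eqref{eq:dyadic}.

Now sum over $\rho$, and use \eqref{eq:R} and $m(k)\le Cr$. The result is
\[
 \int_{\Im z=v}|HR|\,|dz|\le(C\varepsilon^{1/4})^r\,e^{-C_3m(v)}
 \frac{k^{1/2}P(k)}{v^{1/2}P(v)}\min(k/v,v/k)^{1/4}.
\]
By \eqref{eq:contour} and Lemma~\ref{lem:saddle}, this gives \eqref{eq:E} with
$\beta=(C\varepsilon^{1/4})^r$. The claims about $\beta$ follow, since
$\varepsilon$ is small for large $k$ and $K$, while $r=1$ for bounded $k$.

Finally, let $|\xi|\le p$ and take $v=1$. As $K\to\infty$, we have $R\to1$
locally uniformly. By \eqref{eq:R} and \eqref{eq:dyadic}, the tails of the
contour integral are uniformly small. So
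$E_{b,\xi}(x)\to e^{i\xi x}-e^{i\kappa_1x}$. The node $\kappa_1$ is the same for
$\xi=b$ and $\xi=b-p$, and \eqref{eq:Elimit} follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flat} for $p\ge5$]
We first build a polynomial with the right sign near the vertices. Put
$Y=y^{11/10}$, $\tau=\int_{|\xi|>Y}|\widetilde W(i\xi)|\,d\xi$, and
\[
 S_b(x)=\frac1{2\pi}\int_{-Y}^Y\widetilde W(i\xi)
 \bigl(e^{i\xi x}-E_{b,\xi}(x)\bigr)\,d\xi .
\]
This is a trigonometric polynomial with frequencies in $\Sigma_b$. Since
$|\widetilde W(i\xi)|\le Ck^{-3/2}/P(k)$, Fourier inversion and \eqref{eq:E}
give
\[
 |S_b(x)-W(x)|\le\tau+CW(|x|)\int_\R\beta\min(k/v,v/k)^{1/4}\frac{d\xi}k
 \qquad(0<|x|\le\pi/p).
\]
The last integral is bounded. It tends to $0$ as $x\to0$ and $K\to\infty$
jointly, because $v\ge3/(4|x|)$. Define
\[
 S(\theta)=-\Re\sum_{b=1}^{p-1}\bigl(S_b(\theta+\theta_1)+S_b(-\theta)\bigr).
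\]
Recall that $S_b(\theta_j+x)=e^{ib\theta_j}S_b(x)$, that
$-\sum_be^{ib\theta_j}=1$ for $p\nmid j$, and that $W$ vanishes on the negative
axis. Hence there is a small $d_0>0$, depending only on $p$, such that for all
large $K$
\begin{equation}\label{eq:S}
 S\ge\tfrac12W(d)-C\tau\ \text{ on }\A\cap\{d\le d_0\},\qquad
 |S|\le C_4W(d)+C\tau\ \text{ on }\T.
\end{equation}

Away from the vertices we use the polynomial of Fej\'er type from \cite{TZ},
namely
\[
 \Theta(\theta)=\frac{1-\cos p\theta}{\cos(\pi/p)-\cos(\theta+\pi/p)}.
\]
It has degree $p-1$, vanishes at every $\theta_j$, and is positive on the rest
of $\A$. By \eqref{eq:components}, it can be written as
$\sum_{b=1}^{p-1}e_b(e^{ib\theta}-e^{i(b-p)\theta})$ with constants $e_b$. Put
$\Theta^*=\Re\sum_be_b(E_{b,b}-E_{b,b-p})$. Both $E_{b,b}$ and $E_{b,b-p}$ have
all their frequencies in $\Sigma_b$. So Lemma~\ref{lem:interp} shows that
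$|\Theta^*|\le C_5d^{1/4}W(d)$ on $\T$, and that $\Theta^*\to\Theta$ uniformly
as $K\to\infty$.

Choose $\eta>0$ with $4C_4\eta\le\min_{\A\cap\{d\ge d_0\}}\Theta$. Then choose
$d_1\in(0,d_0)$ with $C_5d_1^{1/4}\le\eta/4$. Finally fix $K=K(p)$ so large that
$\Theta^*\ge\Theta/2$ on $\A\cap\{d\ge d_1\}$. Let $T^*=\Theta^*+\eta S$.
Applying \eqref{eq:S} in the three ranges $d\le d_1$, $d_1\le d\le d_0$ and
$d\ge d_0$, we obtain
\[
 T^*\ge cW(d)-C\tau\ \text{ on }\A,\qquad
 |T^*|\le CW(d)+C\tau\ \text{ on }\T.
\]

Take $J=\lfloor(\log y/(2K))^s\rfloor$. Then $J\asymp n$ and
$\gamma_J\le\sqrt y\le1/t_0$, and the frequencies of $T^*$ lie in
$\Sigma\cap[-Z,Z]$. For fixed $\alpha$, \eqref{eq:Wpower} gives
\[
 \tau/W(t)\le C\,\Gamma(J+3/2)\,(Yt)^{-J-1/2}\longrightarrow0
 \qquad(y\to\infty).
\]
Since $e^xW(x)$ is nondecreasing, $T=T^*/(c'W(t_0))$ satisfies \eqref{eq:signs}
for a small constant $c'$. By \eqref{eq:Wpower} again,
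$|T|\le\exp(Cn\log y)$ on $\T$, and $|T|\le C(2\alpha)^J$ on $\{d\le2t\}$. This
gives \eqref{eq:flat} if $\alpha$ is small in terms of $p$ and $B$.
\end{proof}

\section{Rigidity of short cyclotomic multiples}\label{sec:rigidity}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We prove the statement under the weaker assumption \eqref{eq:hyp}. This
assumption persists when $\omega$ increases, so after decreasing $c_p$ we may
take $\omega$ large. We first verify the hypotheses of
Proposition~\ref{prop:criterion} with $t=\alpha t_0$, for some $\alpha>0$
depending only on $p$.

For $p=2$ we have $n=14$, and we take $T(\theta)=\sin\theta/\sin t_0$. Then
\eqref{eq:signs} holds. The bound for $\widehat\chi'$ in \eqref{eq:chi} gives
$\|T\chi_t\|\le Ct/t_0$, so \eqref{eq:small} holds for small $\alpha$.

For odd $p$, take $T$ from Proposition~\ref{prop:flat} with $B=C_0+1$. In the
integral defining $\|T_b\chi_t\|$, we use \eqref{eq:components} and the first
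bound of \eqref{eq:flat} for $|\xi|\le2Z$. For $|\xi|>2Z$ we expand $T_b$ and
bound its coefficients by the second. As $1/y\le t\le1$, this gives
\begin{align*}
 \|T_b\chi_t\|&\le CZe^{-Bn}
 +CZe^{(\log y)^{s+2}}\int_{|\eta|\ge Z}te^{-2|t\eta|^{3/4}}w(2\eta)\,d\eta\\
 &\le CZe^{-Bn}+\exp(-y^{1/10}).
\end{align*}
Since $n\ge14\log y$, condition \eqref{eq:small} follows.

Now $t\asymp(\log\omega)^{s-1}/\omega$. If $c_p$ is small, \eqref{eq:main}
therefore implies $2\pi D(F)/N\le\theta_{p-1}+2t<2\pi$. After dividing by a
power of $X$, write $F=\sum_{a=0}^{D(F)}f_aX^a$.
Proposition~\ref{prop:criterion} applies to
\begin{equation}\label{eq:mu}
 \mu=\sum_af_a\,\delta_{2\pi a/N-t}.
\end{equation}
It shows that $f_0,\ldots,f_{N-1}$ has period $N/p$. Thus
$F=G_{N,p}\sum_{a<N/p}f_aX^a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typical}]
The function $N\mapsto\sum_{\ell\mid N}\ell^{-1/4}$ has bounded mean. Also, the
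density of the integers with no prime factor below $L$ tends to $0$ as
$L\to\infty$. So for some $L=L(\varepsilon)$, outside a set of upper density
less than $\varepsilon$, we have both $p\le L$ and
$\sum_{\ell\mid N}\ell^{-1/4}\le L$. Such an $N$ has at most
$Lu^{1/4}\le L^2+\sqrt u$ prime factors up to $u$. Hence \eqref{eq:hyp} holds
with $p$ and $\omega$ bounded, and the preceding proof applies.
\end{proof}

\begin{remark}
Let $A\subset\Z$ be a finite set with $|A|\ge2$ that satisfies the
Coven--Meyerowitz conditions \cite{CM}, and let $M$ be the associated tiling
period. Then $\Phi_M$ divides the mask polynomial of $A$, and $M$ has the same
prime factors as $|A|$; see \cite[Section~4]{TZ}. If the diameter of $A$
satisfies \eqref{eq:main} with $N=M$, Theorem~\ref{thm:main} gives
$A=A'\oplus\frac Mp\{0,1,\ldots,p-1\}$ for some set $A'$.
\end{remark}

\section{Sharpness of the range}\label{sec:sharp}

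The examples come from linear programming duality, which Steinberger \cite{St}
used for the first minimum. Rigidity produces a nonnegative dual polynomial, and
we bound its diameter from below. The following lemma is close to the inequality
of Eremenko and Fryntov \cite[Theorem~1]{EF}. We give a direct proof.

\begin{lemma}\label{lem:gap}
Let $R\ge2$, and let $\mathcal K\subset\{1,\ldots,R-1\}$ be invariant under
$k\mapsto R-k$. If $F\ne0$ has nonnegative coefficients and
$F(e^{2\pi ik/N})=0$ for all $k\in\mathcal K$, then $D(F)\ge|\mathcal K|N/R$.
\end{lemma}

\begin{proof}
The polynomial $E(u)=\prod_{k\in\mathcal K}(u-e^{2\pi ik/R})$ is real and
positive on $[0,\infty)$. For $0<x<|\mathcal K|$, integration around a keyhole
contour gives constants $e_k$ with
\[
 \Psi(x):=|1-e^{2\pi ix}|^2\int_0^\infty\frac{u^{x-1}}{E(u)}\,du
 =(1-e^{-2\pi ix})\sum_{k\in\mathcal K}e_ke^{2\pi ikx/R}.
\]
By the symmetry of $\mathcal K$, the right side is a combination of the
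functions $e^{\pm2\pi ikx/R}$ with $k\in\mathcal K$. Write $F=\sum f_aX^a$, and
suppose that $D(F)R/N<|\mathcal K|$. Choose $x_0$ so that the points $x_0+aR/N$
with $f_a>0$ are nonintegers in $(0,|\mathcal K|)$. Then
$\sum_af_a\Psi(x_0+aR/N)$ is positive, but it vanishes by hypothesis.
\end{proof}

\begin{proposition}\label{prop:upper}
Suppose that $N$ is not a prime power, and let $\varphi(N;R)$ count the integers
in $[1,R]$ coprime to $N$. For every integer $R\ge2$,
\[
 \Delta(N)\le7N\varphi(N;R)/R.
\]
If $R\ge6$ is even and every prime up to $R-3$ divides $N$, then
$\Delta(N)\le2N/R$.
\end{proposition}

\begin{proof}
Put $\Delta=\Delta(N)$ and $D=(p-1)N/p+\Delta-1$. By \eqref{eq:trivial},
$1\le\Delta<N/p$. Every nonnegative multiple of $\Phi_N$ of degree at most $D$
has the form $G_{N,p}Q$ with $\deg Q<\Delta$, so its coefficient of $X^\Delta$
is zero. Farkas' lemma therefore provides a real function
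$T(a)=\sum_{\gcd(k,N)=1}e_ke^{2\pi ika/N}$ on $\Z/N\Z$ with
\[
 T(a)\ge0\quad(0\le a\le D),\qquad T(\Delta)>0.
\]
Since $\sum_{j=0}^{p-1}T(a+jN/p)=0$, it follows that $T(a)=0$ for
$0\le a<\Delta$, and that $T(a)\le0$ for $D<a<N$. Hence
\[
 F^*(X)=\sum_{a=0}^{N-1}T(a)\sin\frac{\pi a}N\sin\frac{\pi(D-a)}N\,X^a
\]
is nonzero, has nonnegative coefficients, and satisfies $D(F^*)<N-\Delta$. The
product of the two sines is a combination of $1$ and $e^{\pm2\pi ia/N}$. So
$F^*(e^{2\pi ik/N})=0$ unless one of $k-1,k,k+1$ is coprime to $N$. Discarding
these $k$ and their reflections $R-k$ from $\{1,\ldots,R-1\}$ leaves a set
$\mathcal K$ with $|\mathcal K|\ge R-7\varphi(N;R)$. Lemma~\ref{lem:gap} gives
the first bound.

In the second case $p=2$ and $T(a+N/2)=-T(a)$. The polynomial
$\sum_{0\le a<N/2}T(a)X^a$ is nonzero, has nonnegative coefficients, and has
diameter less than $N/2-\Delta$. It vanishes at $e^{2\pi ik/N}$ for every odd
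$k$ not coprime to $N$. Lemma~\ref{lem:gap} with
$\mathcal K=\{3,5,\ldots,R-3\}$ gives $N/2-\Delta\ge N/2-2N/R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Let $R$ be the largest prime factor of $N$, so that $R\asymp\omega\log\omega$.
A positive integer up to $R$ that is coprime to $N$ lies in $\Sigma$. Thus
$\varphi(N;R)\le(1+\log_2R)^s$, and Proposition~\ref{prop:upper} gives
$\Delta(N)\le C_pN(\log\omega)^{s-1}/\omega$. The nonnegative multiples of
$\Phi_N$ of bounded degree, together with $0$, form a rational polyhedral cone.
If one element is not divisible by $G_{N,p}$, then neither is one of the integer
generators.
\end{proof}

\begin{example}
The upper bound in \eqref{eq:trivial} is already strict for $N=70$. In
$\Z/70\Z$, take the heptagons $\pm1+10\Z$ and the pentagons $\pm6+14\Z$, and
remove the antipodal pairs $\{1,36\}$, $\{6,41\}$, $\{29,64\}$, $\{34,69\}$.
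What remains is
\[
 \{8,9,11,19,20,21,22,31,39,48,49,50,51,59,61,62\}.
\]
Its mask polynomial is divisible by $\Phi_{70}$ but not by $1+X^{35}$. It has
diameter $54$, while $D(G_{70,5})=56$.
\end{example}

\section{The threshold for primorials}\label{sec:primorial}

After rescaling, the problem for primorials becomes a sign problem for functions
of exponential type. We solve it by Poisson summation, as in the
one-dimensional case of the bound of Cohn and Elkies \cite{CE}.

\begin{proof}[Proof of Theorem~\ref{thm:primorial}]
Here $p=2$ and $t_0=14/y$. Both $\log N$ and the largest prime factor of $N$ are
asymptotic to $y$. Proposition~\ref{prop:upper} gives
$\Delta(N)\le(2+o(1))N/y$.

Suppose that $\Delta(N)\le\tau N/(\pi y)$ for infinitely many $\omega$, where
$0<\tau<2\pi$ is fixed. With $t=\tau/y$, formula \eqref{eq:mu} gives measures
$\mu$ on $[-t,\pi+t]$ that are not invariant under rotation by $\pi$. Translate
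the part of $\mu$ beyond $\pi/2$ by $-\pi$, subtract it from the other part, and
dilate by the factor $y$. We obtain a real measure $\nu\ne0$ on
$[-\pi y/2,\pi y/2]$ with
\[
 x\,d\nu(x)\ge0\ \text{ for }|x|>\tau,\qquad
 \widehat\nu(k/y)=0\ \text{ for }\gcd(k,N)=1.
\]
By Lemma~\ref{lem:sampling}, $\nu$ is not supported in $[-14,14]$. Normalize it
so that $|\nu|\{|x|>14\}=1$. The same lemma, applied to the part of $\nu$ in
$[-14,14]$, gives
\begin{equation}\label{eq:nu}
 |\widehat\nu(\xi)|\le C\exp\bigl(|y^{-1/5}\xi|^{3/4}\bigr).
\end{equation}
For $L\ge7$, put $\psi_L(x)=y\sin(x/y)\chi_L(x)$. Since $\widehat\nu(1/y)=0$,
\begin{equation}\label{eq:moment}
 -\int\psi_L\,d\nu\ge\frac2\pi\int_{|x|>2L}|x|\,d|\nu|.
\end{equation}
By \eqref{eq:chi}, $|\widehat{\psi_L}(\xi)|\le C(L)\exp(-|\xi|^{3/4})$ uniformly
in $y$. So \eqref{eq:nu} bounds the left side of \eqref{eq:moment} for fixed
$L$.

Taking $L=7$, we see that the parts of $\nu$ outside $[-14,14]$ have uniformly
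Lipschitz Fourier transforms. By \eqref{eq:complex}, the transforms of the inner
parts are locally uniformly bounded in $\mathbb C$. Along a subsequence,
$\widehat\nu$ therefore converges locally uniformly on $\R$. The points
$\ell/y$, with $\ell\nmid N$ prime, become dense in $[1,\infty)$, so the limit
vanishes for $|\xi|\ge1$. Its inverse Fourier transform $\phi$ is a real entire
function of exponential type at most $1$.

Now apply dominated convergence on the Fourier side, using \eqref{eq:nu}. It
gives $\int\psi\,d\nu\to\int\psi\phi$ whenever $\psi$ is a translate of a dilate
of $\chi$, and also $\int\psi_L\,d\nu\to\int x\chi_L\phi$. The first fact shows
that $x\phi(x)\ge0$ for $|x|\ge\tau$. The second fact and \eqref{eq:moment} give
$\int x\chi_L\phi\le0$. By Fatou's lemma, $x\phi$ is integrable and
$\int x\phi\le0$. For $\tau<h<2\pi$, Poisson summation gives
\[
 0\ge\int x\phi(x)\,dx=h\sum_{j\ne0}jh\,\phi(jh),
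\]
and every term on the right is nonnegative. Hence $\phi$ vanishes on
$(\tau,2\pi)$, and so $\phi=0$. Then $\int\psi_7\,d\nu\to0$, which contradicts
\eqref{eq:moment} and the normalization of $\nu$.
\end{proof}

\end{document}
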